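\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{latexsym}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}

\newenvironment{Proof}{\par\noindent{\sc Proof:}}%
                      {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Four powers in arithmetic progression]%
      {On the degree of a number field containing \\
       four powers in arithmetic progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

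\begin{abstract}
  Let $p$ be a regular prime such that $2$ is a primitive root modulo~$p^2$.
  We show that no number field of degree less than $(p-1)/2$ contains four
  $p$th powers in non-constant arithmetic progression. For every power $N$
  of~$3$, we prove the same for $N$th powers and all number fields of degree
  at most~$N/27$. Both bounds are best possible up to a constant factor.
\end{abstract}

\maketitle


\section{Introduction}

Let $N \ge 3$ be odd. How long can an arithmetic progression of $N$th powers
in a number field be? (All progressions in this note are non-constant.)
Three terms are always possible, as $-1, 0, 1$ shows. Four terms correspond
to points on the curve
\[ x_0^N + x_2^N = 2\,x_1^N \,, \qquad x_1^N + x_3^N = 2\,x_2^N \]
in~$\BP^3$. We write $m(N)$ for the least degree of a number field that
contains four $N$th powers in arithmetic progression. The progression
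$-1, 0, 1, 2$ over $\Q(\sqrt[N]{2})$ gives $m(N) \le N$.

Call an odd prime $p$ {\em admissible} if it is regular and $2$ is a
primitive root modulo~$p^2$. The admissible primes below~$200$ are
\[ 3,\ 5,\ 11,\ 13,\ 19,\ 29,\ 53,\ 61,\ 83,\ 107,\ 139,\ 163,\ 173,\
   179,\ 181,\ 197 \,. \]
We determine the order of magnitude of~$m(N)$ for two kinds of exponents.

\begin{Theorem} \label{ThmP}
  If $p$ is an admissible prime, then $(p-1)/2 \le m(p) \le p$.
\end{Theorem}

\begin{Theorem} \label{Thm3}
  If $N$ is a power of~$3$, then $N/27 < m(N) \le N$.
\end{Theorem}

Let $S(d,N)$ be the greatest length of a progression of $N$th powers in any
number field of degree~$d$. Then the theorems give the exact value
$S(d,N) = 3$ for $d \le (p-3)/2$ and for $d \le N/27$, respectively.
For instance, no quadratic or cubic field contains four $N$th powers in
arithmetic progression if $N$ is divisible by~$81$ or by an admissible
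prime~$p \ge 11$.

Over~$\Q$, the problem is solved by the work of D\'enes~\cite{Denes},
Ribet~\cite{Ribet} and Darmon and Merel~\cite{DM} on the equation
$x^N + y^N = 2z^N$. Xarles~\cite{Xarles} proved that $S(d,N)$ is finite for
all $d$ and all $N \ge 2$, and that $S(2,2) = 5$. Further results on squares
and cubes are in \cite{BS, GJ3, GJ2}. The general theorem of Xarles is
ineffective, as it rests on the finiteness theorem of Faltings and
Frey~\cite{Frey} for points of bounded degree. That theorem also implies
$m(3^n) \to \infty$, but without a rate, and it gives no such conclusion
for prime exponents. We know of no earlier determination of $S(d,p)$ for
any $d \ge 2$ and any prime $p \ge 11$. The hypothesis of Theorem~\ref{ThmP}
is a real restriction: a positive proportion of primes should be admissible,
but it is not known that infinitely many are. Theorem~\ref{Thm3} covers an
infinite set of exponents with no hypothesis.

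The proofs use Chabauty's method for symmetric powers (see Siksek~\cite{Siksek},
and Kamienny~\cite{Kamienny} for the underlying formal immersion argument),
at the bad prime~$p$. Gross and Rohrlich~\cite{GR} found the points of low
degree on the Fermat curves of prime exponent at most~$11$ from quotients of
Mordell-Weil rank zero. We need no such quotient. Instead we combine descent
with the $p$-adic logarithm, an idea due to McCallum~\cite{McC1, McC2} for
rational points on Fermat curves and developed by Poonen and Stoll~\cite{PS}.
The use of a bad prime that confines the points to very few residue classes
is as in Stoll~\cite{Stoll}.


\section{The method}

Throughout, $p$ is an admissible prime and $N$ is a power of~$p$. We fix an
embedding $\bar\Q \subset \bar\Q_p$ and normalize the valuation~$v$ by
$v(p) = 1$. Let $\zeta$ be a primitive $N$th root of unity, and put
\[ k = \Q(\zeta) \,, \quad \lambda = \zeta - 1 \,, \quad
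   k_\lambda = \Q_p(\zeta) \,, \quad \CO = \Z_p[\zeta] \,. \]
The class number of~$k$ is prime to~$p$, and every unit of~$k$ is a root of
unity times a real unit \cite[Cor.~10.5 and Cor.~4.13]{Wash}. Also, $2$ is
inert in~$k$.

Suppose that $x_0^N, \dots, x_3^N$ is a progression in a number field~$K$
of degree~$d$. It is proportional to $t, t+1, t+2, t+3$ for some $t \in K$.
For $c = 1, 2$, the triple $(x,y,z) = (x_{c+1}, x_{c-1}, x_c)$ solves
$x^N + y^N = 2z^N$, and $\xi = x/y \in \BP^1(K)$ satisfies
\begin{equation} \label{EqXi}
  \xi^N = \frac{t+c+1}{t+c-1} \,.
\end{equation}
By the {\em conjugates} of an object defined over~$K$ we mean the multiset of
its images under the $d$ embeddings $K \to \bar\Q_p$.

\begin{Lemma} \label{LemSym}
  The conjugates of~$\xi$ cannot be invariant under $\xi \mapsto 1/\xi$ both
  for $c = 1$ and for $c = 2$.
\end{Lemma}

\begin{Proof}
  Otherwise, by~\eqref{EqXi}, the conjugates of~$t$ are invariant under
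  $t \mapsto -2-t$ and $t \mapsto -4-t$, hence under $t \mapsto t+2$.
\end{Proof}

We will show that the invariance does hold when $d$ is small. Let $M > 1$ be
a divisor of~$N$, let $C$ be the smooth projective model of the curve
\[ 2\,Z^M = \xi^N + 1 \,, \]
and let $J$ be its Jacobian. Via $\xi = x/y$ and $Z = (z/y)^{N/M}$, the curve
$C$ is a quotient of $x^N + y^N = 2z^N$, so $J$ has good reduction
outside~$2p$. The point $P_0 = (1,1)$ on~$C$ is rational.

\begin{Lemma} \label{LemSat}
  If $Q \in J(\Q_p)$ and $pQ \in J(\Q)$, then $Q \in J(\Q)$.
\end{Lemma}

\begin{Proof}
  The point $Q$ is algebraic, and $L = k(J[p], Q)$ is Galois over~$\Q$ and
  unramified at the primes not dividing~$2p$. Put $k_1 = \Q(\mu_p)$. We first
  check that $\Gal(L/k_1)$ is a $p$-group. By Weil~\cite{Weil}, at a prime
  of~$k$ of norm~$q$ prime to~$2p$, each eigenvalue of Frobenius on~$J$ is an
  $N$th root of unity times a sum
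  \[ -\sum_{a \in \F_q \setminus \{0,1\}} \chi(a)\,\chi'(1-a) \]
  with $\chi^N = \chi'^N = 1$. So it is congruent to $2 - q \equiv 1$
  mod~$\lambda$. By Chebotarev's theorem, $\Gal(\bar\Q/k)$ acts on~$J[p]$ by
  unipotent maps. Thus $k(J[p])/k$ is a $p$-extension, and so are $k/k_1$
  and~$L/k(J[p])$.

  Let $G \subset \Gal(L/\Q)$ be the decomposition group given by our
  embedding. It fixes~$Q$, so it suffices to show that $G = \Gal(L/\Q)$.
  Since $p$ is totally ramified in~$k_1$, the group $G$ maps onto
  $\Gal(k_1/\Q)$. If $G \cap \Gal(L/k_1)$ were a proper subgroup of the
  $p$-group $\Gal(L/k_1)$, it would lie in a normal subgroup of index~$p$.
  We would obtain an extension $k_1(\sqrt[p]{a})$ of degree~$p$, unramified
  outside~$2p$, with $a$ a $p$th power in~$\Q_p(\mu_p)$.

  As $p$ is regular and $2$ is inert, we can take
  $a = \varepsilon\,2^i p^j$ with a unit~$\varepsilon$ and $0 \le i,j < p$.
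  The valuation of~$a$ shows that $j = 0$. Its norm $2^{i(p-1)}$ is a $p$th
  power in~$\Q_p$, and $2^{p-1} \not\equiv 1 \bmod p^2$, so $i = 0$. Now
  $\varepsilon$ is congruent to a rational integer mod~$p$, hence a $p$th
  power in~$k_1$ by Kummer's lemma \cite[Thm.~5.36]{Wash}. This is a
  contradiction.
\end{Proof}

Next we set up a descent map in the usual way (compare~\cite{Schaefer}).
The function
\[ f = \frac{\xi + \zeta}{\xi + \zeta^{-1}} \]
has divisor $M\bigl((-\zeta,0) - (-\zeta^{-1},0)\bigr)$. For $E = \Q$ or~$\Q_p$,
every point of~$J(E)$ is the class of an $E$-rational divisor~$D$ avoiding
these two points. By Weil reciprocity, $[D] \mapsto f(D)$ is a well-defined
homomorphism $J(E) \to E(\zeta)^\times/E(\zeta)^{\times M}$.

\begin{Lemma} \label{LemDesc}
  If $D$ is defined over~$\Q$, then
  $f(D) \in \langle \zeta \rangle\,k^{\times M}$.
\end{Lemma}

\begin{Proof}
  Consider a point in the support of~$D$ and a prime, not dividing~$2p$, of
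  its field of definition over~$k$. If $\xi$ is not integral there, then $f$
  is a unit. Otherwise at most one factor of
  $\prod_i (\xi + \zeta^i) = 2Z^M$ is a non-unit. In both cases the valuation
  of~$f$ is divisible by~$M$. Therefore
  $f(D) = \varepsilon\,2^i \lambda^j \beta^M$ with a unit~$\varepsilon$ and
  $\beta \in k^\times$. Complex conjugation inverts~$f(D)$, so
  \[ f(D)^2 = f(D)/\overline{f(D)}
       \in \pm\langle \zeta \rangle\,k^{\times M} \,. \]
  Since $M$ is odd, the claim follows.
\end{Proof}

Let $\log : J(\Q_p) \to \operatorname{Lie} J_{\Q_p}$ be the $p$-adic logarithm.
Its kernel is the torsion subgroup, and its image is a
$\Z_p$-lattice~$\Lambda$. Let $V$ be the $\Q_p$-span of~$\log J(\Q)$.
We denote by
\[ \delta : J(\Q_p) \longrightarrow
     k_\lambda^\times / \langle \zeta \rangle\,k_\lambda^{\times M} \]
the homomorphism induced by~$f$.

\begin{Proposition} \label{PropMain}
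  The map $\delta$ factors through a $\Z_p$-linear map on~$\Lambda$, again
  denoted~$\delta$, which is trivial on~$\Lambda \cap V$.
\end{Proposition}

\begin{Proof}
  Torsion points of order prime to~$p$ are divisible by~$M$. Torsion points
  of $p$-power order are in~$J(\Q)$ by Lemma~\ref{LemSat}, and $\delta$ is
  trivial on~$J(\Q)$ by Lemma~\ref{LemDesc}. So $\delta$ factors through
  $\Lambda/M\Lambda$.

  Let $Q_1, \dots, Q_r$ be a basis of $J(\Q)$ modulo torsion. If
  $\sum n_i \log Q_i \in p\Lambda$ with integers~$n_i$, then
  $\sum n_i Q_i = pQ + Q'$ with $Q \in J(\Q_p)$ and $Q'$ of $p$-power order.
  By Lemma~\ref{LemSat}, first $Q'$ and then $Q$ are rational, so $p$ divides
  all~$n_i$. Hence the $\log Q_i$ span a direct summand of~$\Lambda$, which
  must be~$\Lambda \cap V$.
\end{Proof}

If the conjugates of~$\xi$ are not invariant under inversion, we subtract the
corresponding divisor from its mirror image. We then rescale the logarithm of
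the difference to obtain an element of $\Lambda \cap V$ on which $\delta$ is
non-trivial.


\section{Prime exponents}

In this section $N = M = p \ge 5$ and $d \le (p-3)/2$. (For $p = 3$,
Theorem~\ref{ThmP} is trivial.) We identify $C$ with the plane curve
$x^p + y^p = 2z^p$, so that $P_0 = (1:1:1)$. We will often use the congruence
$\lambda^{p-1} \equiv -p \bmod \lambda^p$.

\subsection*{Reduction mod $p$} \strut \\
Kummer's argument for the first case of Fermat's Last Theorem, applied to
norms, leaves only one residue class to consider.

\begin{Lemma} \label{LemRedP}
  The $x_i$ are non-zero, and $v(x_i/x_1 - 1) > 0$ for all~$i$, under every
  embedding $K \to \bar\Q_p$.
\end{Lemma}

\begin{Proof}
  Fix an embedding. The completion of~$K$ has degree less than~$p$, so $2$ is
  not a $p$th power in it, whereas every $a$ with $v(a-1) \ge 2$ is. If we had
  $v(x_{c \pm 1}) > v(x_c)$ for $c = 1$ or~$2$, then
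  $v\bigl((x_{c \mp 1}/x_c)^p - 2\bigr) \ge p/d > 2$, which is therefore
  impossible. It follows that $v(x_1) = v(x_2)$, and then that all four $x_i$
  have the same finite valuation.

  Now fix~$c$. The conjugates $\xi_j$ of~$\xi$ are units. Let
  $F(T) = \prod_j (T + \xi_j) \in \Z_p[T]$, and let $D$ be the sum of the
  conjugates of~$(x:y:z)$. Lemma~\ref{LemDesc}, applied to $D - dP_0$, gives
  $F(\zeta) = \zeta^i \beta^p F(\zeta^{-1})$. Here $\beta \in \CO^\times$, so
  $\beta^p$ is congruent to a rational integer mod~$p$. Write the reduction
  of~$F$ as $(T-1)^\nu F_1(T)$ with $F_1(1) \neq 0$. Since
  $\CO/p\CO = \F_p[T]/(T-1)^{p-1}$, we obtain
  \[ R(T) := \frac{F_1(T)}{F_1(1/T)} \equiv b\,T^l \bmod (T-1)^{p-1-\nu} \]
  for some $b \in \F_p^\times$ and $l \in \Z$. The rational function
  $TR'/R - l$ has degree at most $2(d-\nu)$, and it vanishes at $T = 1$ to
  order at least $p - 2 - \nu > 2(d-\nu)$. So it is zero. Looking at residues,
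  we see that $a$ and~$1/a$ occur equally often among the reductions of
  the~$\xi_j$, for every $a \in \bar\F_p^\times$. (The multiplicities agree
  mod~$p$ and are less than~$p$.)

  By~\eqref{EqXi}, the reductions in $\BP^1(\bar\F_p)$ of the conjugates of~$t$
  are invariant under $t \mapsto -2c-t$. This holds for $c = 1$ and $c = 2$,
  so they are invariant under $t \mapsto t+2$. As $d < p$, they are all equal
  to~$\infty$. Hence all the ratios $(x_i/x_1)^p$ reduce to~$1$.
\end{Proof}

\subsection*{The residue class of $(1:1:1)$} \strut \\
Put $h(\xi) = (\xi-1)/(\xi+1)$, and extend $h$ additively to divisors.

\begin{Lemma} \label{LemDelta}
  The map $\iota : a \mapsto 1 - p\lambda a$ induces an injective homomorphism
  $\F_p \to k_\lambda^\times/\langle\zeta\rangle\,k_\lambda^{\times p}$.
  If $D$ is a $\Q_p$-rational divisor of degree zero supported on points with
  $v(\xi - 1) > 0$, then $h(D) \in p\Z_p$ and $\delta([D]) = \iota(h(D)/p)$.
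\end{Lemma}

\begin{Proof}
  The $p$th powers of the elements of $1 + \lambda\CO$ are exactly the
  elements of $1 + \lambda^{p+1}\CO$. This implies the first statement.

  Let $\theta = \xi - 1$. From $f = 1 + (\zeta - \zeta^{-1})/(\xi + \zeta^{-1})$
  we get
  \[ f(\xi)/f(1) \in 1 - \lambda\,h(\xi) + \lambda^2\theta\,\CO[[\theta]] \,. \]
  For an effective $\Q_p$-rational divisor with support as above, the
  elementary symmetric functions of the values of~$\theta$ lie in~$p\Z_p$.
  So every integral symmetric power series in these values without constant
  term is divisible by~$p$. This shows that $h(D) \in p\Z_p$ and that
  $f(D) \equiv 1 - \lambda\,h(D) \bmod p\lambda^2$.
\end{Proof}

From now on we take $z = 1$. Let
$\Delta = \{(r,s) \in \Z^2 : r, s \ge 1,\ r + s \le p-1\}$. The forms
\[ \omega_{r,s} = x^{r-1} y^{s-p}\,dx \,, \qquad (r,s) \in \Delta \,, \]
are a basis of the regular differentials on~$C$. We use them to identify
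$\operatorname{Lie} J_{\Q_p}$ with~$\Q_p^\Delta$. For $v(u) > 1/(p-1)$, let
$P(u)$ be the point with
\[ x = \exp\bigl(p^{-1}\log(1 + pu)\bigr) \,, \qquad
   y = \exp\bigl(p^{-1}\log(1 - pu)\bigr) \,. \]
Then $P(0) = P_0$, and on this disk
\[ \omega_{r,s} = \frac{x^r y^s\,du}{1 - p^2u^2}
     \in e^{(r-s)u}\,\bigl(1 + pu\,\Z_p[[u]]\bigr)\,du \,. \]
On an open disk, abelian integrals are computed by termwise integration,
whatever the reduction of the curve (see \cite[\S\,3]{KRZB}). Therefore
\begin{equation} \label{EqLog}
  \bigl(\log\,[P(u) - P_0]\bigr)_{r,s} = \sum_{n \ge 1} c_n(r,s)\,\frac{u^n}{n!}
\end{equation}
with $c_n(r,s) \in \Z_p$, $c_1(r,s) = 1$ and
$c_n(r,s) \equiv (r-s)^{n-1} \bmod p$. For $(r,s) \in \Delta$, define
\[ g_{r,s} = \frac{(-2)^{p-r-s}}{r!\,s!\,(p-r-s)!} \in \F_p \,. \]

\begin{Proposition} \label{PropLattice}
  We have $p\,\Z_p^\Delta \subset \Lambda$, and for all $w \in \Z_p^\Delta$,
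  \[ \delta(pw) = \iota\Bigl(-2 \sum_{(r,s) \in \Delta}
                               rs\,g_{r,s}\,w_{r,s}\Bigr) \,. \]
\end{Proposition}

\begin{Proof}
  Let $\alpha$ and~$\beta$ be the automorphisms of~$C$ that multiply $x$
  and~$y$, respectively, by~$\zeta$. For $a, b \ge 0$ with $a + b \le p-3$,
  take $u = \lambda^{p-1-a-b} \in \lambda^2\CO$, and let $D_{a,b}$ be the trace
  from $k_\lambda$ to~$\Q_p$ of the divisor
  \[ D' = (\alpha - 1)^a (\beta - 1)^b \bigl(P(u) - P_0\bigr) \,. \]
  Since $v(n!) \le (n-1)/(p-1)$, the series~\eqref{EqLog} is congruent
  to~$u$, and $\xi(P(u))$ is congruent to $1 + 2u$, mod~$\lambda u$. We also
  note that
  \begin{equation} \label{EqTr}
    \Tr(\lambda^{p-1}\varepsilon) \equiv pe \bmod p^2
    \quad\text{if $\varepsilon \in \CO$, $e \in \Z_p$ and
               $\varepsilon \equiv e \bmod \lambda$.}
  \end{equation}

  The $(r,s)$ coordinate of $\log\,[D']$ is $(\zeta^r-1)^a(\zeta^s-1)^b$
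  times the series~\eqref{EqLog}. So \eqref{EqTr} gives
  \begin{equation} \label{EqBasis}
    \bigl(\log\,[D_{a,b}]\bigr)_{r,s} \equiv p\,r^a s^b \bmod p^2 \,.
  \end{equation}
  The functions $r^a s^b$ with $a + b \le p-3$ form a basis of~$\F_p^\Delta$,
  because they have the same span as the triangular system
  $\binom{r-1}{a}\binom{s-1}{b}$. Hence the $\log\,[D_{a,b}]$ form a
  $\Z_p$-basis of~$p\,\Z_p^\Delta$. This proves the first claim, and it
  suffices to check the formula on this basis.

  Let $\vartheta = \xi\,d/d\xi$. For $H \in \CO[[\xi-1]]$, the difference
  $H(\zeta^{\pm1}\xi) - H(\xi)$ is congruent to $\pm\lambda\,\vartheta H$
  mod~$\lambda^2$. It follows that
  \[ h(D') \equiv 2\,(-1)^b\,(\vartheta^{a+b+1}h)(1)\,\lambda^{p-1}
       \bmod \lambda^p \,. \]
  Now $2\,\vartheta h = xy/\sigma^2$, where $\sigma = (x+y)/2$. We regard $x$
  and~$y$ as independent variables for the moment. Then \eqref{EqTr} shows that
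  \[ h(D_{a,b})/p \equiv (x\partial_x)^a (y\partial_y)^b\,
       \frac{xy}{\sigma^2}\,\Big|_{x=y=1} \bmod p \,. \]
  Over~$\F_p$, the function $xy/\sigma^2$ is congruent mod $(\sigma-1)^{p-2}$ to
  \[ xy\,\bigl(\sigma^{p-2} - (\sigma-1)^{p-2}\bigr)
       = -2 \sum_{(r,s) \in \Delta} rs\,g_{r,s}\,x^r y^s \,. \]
  As $a + b < p-2$, we conclude that
  $h(D_{a,b})/p \equiv -2\sum rs\,g_{r,s}\,r^a s^b \bmod p$.
  By Lemma~\ref{LemDelta} and~\eqref{EqBasis}, this is the desired formula.
\end{Proof}

\subsection*{Splitting the relation} \strut \\
So far we have one linear condition on $V \cap \Z_p^\Delta$. The automorphisms
of~$C$ split it into many. For $\mu \in \F_p \setminus \{0, \pm1\}$, let
\[ \Delta_\mu = \{(r,s) \in \Delta : r + s \equiv \mu\,(r-s) \bmod p\} \,. \]

\begin{Lemma} \label{LemLines}
  If $w \in V \cap \Z_p^\Delta$, then
  $\sum_{\Delta_\mu} rs\,g_{r,s}\,w_{r,s} = 0$ in~$\F_p$, for each such~$\mu$.
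\end{Lemma}

\begin{Proof}
  The group generated by $\alpha^{\mu-1}\beta^{-\mu-1}$ has order~$p$ and is
  Galois stable. So the sum of its elements is an endomorphism of~$J$ defined
  over~$\Q$, and it preserves~$V$. It multiplies $\omega_{r,s}$ by~$p$ if
  $(r,s) \in \Delta_\mu$ and by zero otherwise. Thus it sends $w$ to~$pw'$,
  where $w'$ is the projection of~$w$ to the coordinates in~$\Delta_\mu$.
  Now apply Propositions \ref{PropMain} and~\ref{PropLattice} to~$pw'$.
\end{Proof}

\begin{Lemma} \label{LemSums}
  Let $R \in \F_p[T]$ be non-zero, with $\deg R \le (p-3)/2$. Then
  $\sum_{\Delta_\mu} rs\,g_{r,s}\,R(r-s) \neq 0$ for some
  $\mu \in \F_p \setminus \{0, \pm1\}$.
\end{Lemma}

\begin{Proof}
  We work over~$\F_p$. Put $a = (\mu+1)/2$ and $b = (\mu-1)/2$, so that
  $(r,s) = (r-s)\,(a,b)$ on~$\Delta_\mu$. Consider the polynomial
  \[ \Pi = -x\,(x+y+z)^{p-1}
         = \sum_{r+s+l = p,\ r \ge 1} \frac{x^r y^s z^l}{(r-1)!\,s!\,l!} \]
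  and the derivation $\partial = b\,x\partial_x - a\,y\partial_y$. The operator
  $1 - \partial^{p-1}$ selects the terms with $br = as$. These are $-x^p$ and
  the terms with $(r,s) \in \Delta_\mu$. When $x + y + z = 0$, we have
  $\Pi = 0$ and $\partial^{p-1}\Pi = x\,(bx - ay)^{p-1}$, and therefore
  \begin{equation} \label{EqSum}
    \sum_{(r,s) \in \Delta_\mu} r\,\frac{x^r y^s z^{p-r-s}}{r!\,s!\,(p-r-s)!}
      = x^p - x\,(bx - ay)^{p-1} \,.
  \end{equation}
  Define
  \[ U_j(\tau) = \sum_{(r,s) \in \Delta_\mu}
                   (r-s)^j\,g_{r,s}\,(1+\tau)^r (1-\tau)^s \,. \]
  Taking $(x,y,z) = (1+\tau, 1-\tau, -2)$ in~\eqref{EqSum}, and
  differentiating the definition of~$U_j$, we find
  \[ U_1 \equiv \frac{-2\tau}{1 - \mu\tau} \bmod \tau^p \,, \qquad
     U_{j+1} = \CD\,U_j \quad\text{with}\quad
     \CD = \frac{1 - \tau^2}{1 - \mu\tau}\,\frac{d}{d\tau} \,. \]
  So for $0 \le n \le (p-3)/2$,
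  \[ \sum_{(r,s) \in \Delta_\mu} rs\,g_{r,s}\,(r-s)^n
       = ab\,U_{n+2}(0) = ab\,A_n(\mu) \,, \]
  where $A_n$ is the constant term of
  $\CD^{n+1}\bigl(-2\tau/(1-\mu\tau)\bigr)$, considered as a polynomial in an
  indeterminate~$\mu$.

  Give $\tau$ weight~$1$ and $\mu$ weight~$-1$. The part of lowest weight of
  this last series is obtained by replacing $1 - \tau^2$ by~$1$ in~$\CD$.
  It equals
  \[ -2 \cdot 1 \cdot 3 \cdots (2n+1)\;\mu^n\,(1 - \mu\tau)^{-2n-3} \,. \]
  As $2n + 1 < p$, the polynomial $A_n$ has degree exactly~$n$. If
  $R = \sum R_n T^n$, then $\sum R_n A_n$ is therefore a non-zero polynomial of
  degree less than $p - 3$. It cannot vanish at all $p - 3$ values of~$\mu$,
  and $ab \neq 0$ for each of them.
\end{Proof}

\subsection*{Proof of Theorem~\ref{ThmP}} \strut \\
Fix $c \in \{1,2\}$ and put $u = 1/(p(t+c))$, so that $(x/z)^p = 1 + pu$ and
$(y/z)^p = 1 - pu$. By Lemma~\ref{LemRedP}, all conjugates of $x/z - 1$ and of
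$y/z - 1$ have valuation at least $1/d > 1/(p-1)$. Hence the conjugates $u_j$
of~$u$ satisfy $v(u_j) \ge 1/d$, and the conjugates of $(x:y:z)$ and of
$(y:x:z)$ are the points $P(u_j)$ and~$P(-u_j)$. In particular,
\[ Q = \sum_j \bigl[P(u_j) - P(-u_j)\bigr] \in J(\Q) \,. \]
The elementary symmetric functions $e_1, \dots, e_d$ of the~$u_j$ lie
in~$p\Z_p$. Suppose that $e_n \neq 0$ for some odd~$n$, and let $m$ be the
least value of $v(e_n)$ for odd~$n$. With $\pi_n = \sum_j u_j^n$,
formula~\eqref{EqLog} reads
\[ (\log Q)_{r,s} = 2 \sum_{n \text{ odd}} c_n(r,s)\,\frac{\pi_n}{n!} \,. \]

For odd~$n$, write $\pi_n$ as an integral polynomial in the~$e_i$. Each
monomial has at least $\lceil n/d \rceil$ factors, one of which has odd index.
If $n \le d$, this gives $\pi_n \equiv n\,e_n \bmod p^{m+1}$. If $n > d$, put
$l = \lfloor (n-1)/d \rfloor \ge 1$. Then $v(\pi_n) \ge m + l$, while
$v(n!) \le \lfloor (n-1)/(2d) \rfloor \le l - 1$. So $v(\pi_n/n!) > m$.

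It follows that $w = p^{-m}\log Q$ lies in $V \cap \Z_p^\Delta$ and satisfies
$w_{r,s} \equiv R(r-s) \bmod p$, where
\[ R(T) = 2 \sum_{n \le d,\ n \text{ odd}}
            \frac{e_n}{p^m}\,\frac{T^{n-1}}{(n-1)!} \,. \]
This polynomial is non-zero mod~$p$, so Lemmas \ref{LemLines}
and~\ref{LemSums} contradict each other.

Thus all $e_n$ of odd index vanish. The $u_j$ are then invariant under
$u \mapsto -u$, and the conjugates of~$\xi$ are invariant under inversion.
This holds for both values of~$c$, against Lemma~\ref{LemSym}. So there is no
progression with $d \le (p-3)/2$, and Theorem~\ref{ThmP} is proved.


\section{Powers of three}

Now let $p = 3$. We may assume that $N \ge 27$. We take $M = 27$ and
$q = N/27$, and we suppose that $d \le q$. Since the descent is now
modulo~$27$, the N\'eron model can replace the explicit lattice of
Proposition~\ref{PropLattice}.

\subsection*{Reduction mod $3$} \strut \\
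In an extension of~$\Q_3$ of degree at most~$q$, we have
\begin{equation} \label{EqPow}
  v(a - 1) > 0 \quad\Longrightarrow\quad
  a^q \equiv 1 \bmod 3 \quad\text{and}\quad a^N \equiv 1 \bmod 81 \,.
\end{equation}

\begin{Lemma} \label{LemRed3}
  The $x_i$ are non-zero, and $v(x_i/x_1 - 1) > 0$ for all~$i$, under every
  embedding $K \to \bar\Q_3$.
\end{Lemma}

\begin{Proof}
  Fix an embedding, and scale the $x_i$ so that their least valuation is zero.
  By~\eqref{EqPow}, $x_i^N \equiv a_i \bmod 9$, where $a_i$ is zero or a
  Teichm\"uller unit. Not all $a_i$ vanish, and
  $a_{c-1} + a_{c+1} \equiv 2a_c \bmod 9$ for $c = 1, 2$.

  Suppose that $a_c \neq 0$. The Teichm\"uller cube roots of $a_{c\pm1}/a_c$
  (zero being its own cube root) are congruent mod~$3$ to $1 \pm s$, for some
  $s$ in an unramified extension of~$\Z_3$. Then
  $2 \equiv (1+s)^3 + (1-s)^3 = 2 + 6s^2 \bmod 9$, so $3 \mid s$ and
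  $a_{c-1} = a_c = a_{c+1}$. At least one of $a_1$, $a_2$ is non-zero.
  Applying this twice, we see that all $a_i$ are equal.
\end{Proof}

\subsection*{A criterion for non-cubes} \strut \\
The next lemma takes the place of Lemma~\ref{LemDelta}.

\begin{Lemma} \label{LemCube}
  Let $R \in \F_3(T)$ be non-constant, of degree at most~$q$ and regular at
  $T = 1$. If $\varepsilon \in \CO$ reduces to $R(\zeta)$ mod~$3$, then
  $1 + 3\varepsilon \notin \langle\zeta\rangle\,k_\lambda^{\times 3}$.
\end{Lemma}

\begin{Proof}
  Put $n = N/3 = 9q$. From $(\zeta^n - 1)^2 = -3\zeta^n$ and
  $\zeta^n - 1 \equiv \lambda^n \bmod 3$ we obtain
  $\lambda^{2n}/3 \equiv -1 \bmod \lambda^n$.

  Suppose that $1 + 3\varepsilon = \zeta^j\beta^3$. Then
  $\beta \equiv 1 \bmod \lambda$, so $\zeta^j \equiv 1 \bmod \lambda^3$ and
  $3 \mid j$. We may therefore take $j = 0$. Since $3$ divides $(\beta-1)^3$,
  we can write $\beta = 1 + \lambda^{2n/3}\gamma$ with $\gamma \in \CO$.
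  Expanding the cube gives
  \[ \varepsilon \equiv \lambda^{2n/3}\gamma - \gamma^3 \bmod \lambda^n \,. \]
  Now $\CO/\lambda^n\CO = \F_3[S]/(S^n)$, where $S = T - 1$. Dividing by~$S^n$,
  we find that $R/S^n$ belongs to the additive group
  \[ B = \{W - W^3 : W \in \F_3((S))\} + \F_3[[S]] \,. \]

  Write $R = R_1^b$, where $b$ is a power of~$3$ and $R_1 \in \F_3(T)$ has
  non-zero derivative. Then $n_1 = n/b$ is a power of~$3$, and
  $n_1 \ge 9\deg R_1$. Any element of $\F_3((S))$ is congruent to its cube
  mod~$B$, so $R_1/S^{n_1} \equiv W - W^3 \bmod \F_3[[S]]$ for some~$W$. This
  $W$ has a pole of order at most~$n_1/3$. Differentiating, we see that $R_1'$
  vanishes at $S = 0$ to order at least $2n_1/3 - 1 \ge 6\deg R_1 - 1$.
  But the numerator of~$R_1'$ is non-zero of degree less than $2\deg R_1$.
\end{Proof}

\subsection*{The residue class of $(1,1)$} \strut \\
Let $F \in \Z_3[T]$ be monic with $F \equiv (T-1)^d \bmod 3$.
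By~\eqref{EqPow}, each root $\xi$ of~$F$ belongs to a unique point $(\xi, Z)$
of~$C$ with $v(Z-1) \ge 1$. Let $D(F)$ be the sum of these points, counted
with multiplicity. It is a $\Q_3$-rational divisor of degree~$d$. Let $\CJ$ be
the N\'eron model of~$J$ over~$\Z_3$ and $\CL$ its Lie algebra. The logarithm
maps the kernel of reduction onto~$3\CL$, so $3\CL \subset \Lambda$.

\begin{Lemma} \label{LemNeron}
  Let $F$ be as above, and let $H \in \Z_3[T]$ have degree less than~$d$.
  Then there is $\ell \in \CL$ such that for all $m \ge 1$,
  \[ \log\,\bigl[D(F + 3^{m+1}H) - D(F)\bigr]
       \equiv 3^m\ell \bmod 3^{2m}\CL \,. \]
\end{Lemma}

\begin{Proof}
  Let $h_0, \dots, h_{d-1}$ be indeterminates, and consider the algebra
  \[ A = \Z_3[h_0, \dots, h_{d-1}][T]\big/
           \Bigl((T-1)^d + 3\sum h_i T^i\Bigr) \,. \]
  In~$A$ we have $T^q \equiv 1 \bmod 3$, so $T^N = 1 + 81\,\Theta$ with
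  $\Theta \in A$. Also, $(1 + 3W)^{27} = 1 + 81\,(W + 3G(W))$ with
  $G \in \Z[W]$. For $W = \sum_{i<d} w_i T^i$, the equation
  \[ 2\,(W + 3G(W)) = \Theta \]
  amounts to $d$ equations in the $w_i$ and~$h_i$, whose Jacobian matrix with
  respect to the~$w_i$ is twice the identity mod~$3$. Let $\CU$ be the open
  part of this scheme that is \'etale over the $h$-space. It is smooth
  over~$\Z_3$, and the coordinates $h_i$ identify $\CU(\Z_3)$ with~$\Z_3^d$.

  Setting $(\xi, Z) = (T, 1 + 3W)$ defines a relative effective divisor on~$C$
  over~$\CU_{\Q_3}$. Its fibers over $\CU(\Z_3)$ are the divisors
  $D\bigl((T-1)^d + 3\sum h_i T^i\bigr)$. Subtracting~$D(F)$ gives a morphism
  $\CU_{\Q_3} \to J$, which extends to $\CU \to \CJ$ by the N\'eron mapping
  property \cite[\S\,1.2]{BLR}. The invariant differentials of~$\CJ$ pull back
  to integral forms on~$\CU$.

  On the residue class of the point corresponding to~$F$, the logarithm is
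  therefore a power series in the increments of the~$h_i$, without constant
  term and with integral partial derivatives. By Euler's identity, its
  homogeneous part of degree~$j$ has coefficients in~$j^{-1}\CL$. The claim
  follows, since $jm - v(j) \ge 2m$ for $j \ge 2$.
\end{Proof}

\subsection*{Proof of Theorem~\ref{Thm3}} \strut \\
Fix $c \in \{1,2\}$. Let $F$ and~$F^*$ be the characteristic polynomials of
$\xi$ and~$1/\xi$ for the extension~$K/\Q$. By Lemma~\ref{LemRed3}, both are
congruent to $(T-1)^d$ mod~$3$. By~\eqref{EqPow}, the divisors $D(F)$
and~$D(F^*)$ are the sums of the conjugates of the points $(x/y, (z/y)^q)$
and $(y/x, (z/x)^q)$. So $[D(F^*) - D(F)] \in J(\Q)$.

Suppose that $F^* \neq F$. Write $F^* = F + 3^{m+1}H$ with $m \ge 0$,
$\deg H < d$ and $H \in \Z_3[T]$ non-zero mod~$3$. Put $l = \min\{m, 2\}$ and
$F_1 = F + 3^{l+1}H$. We claim that $\delta$ is trivial on $[D(F_1) - D(F)]$.
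If $m \le 2$, this class is rational. If $m > 2$, Lemma~\ref{LemNeron} gives
\[ 3^{2-m}\log\,[D(F^*) - D(F)] \equiv \log\,[D(F_1) - D(F)]
     \bmod 81\,\CL \,. \]
Since $81\,\CL \subset 27\Lambda$, the left hand side is in $\Lambda \cap V$,
and both sides have the same image under~$\delta$. In either case
Proposition~\ref{PropMain} proves the claim.

With $\rho(T) = H(-T)/F(-T)$, the claim says that
\[ f\bigl(D(F_1) - D(F)\bigr)
     = \frac{1 + 3^{l+1}\rho(\zeta)}{1 + 3^{l+1}\rho(\zeta^{-1})}
     \in \langle\zeta\rangle\,k_\lambda^{\times 27} \,. \]
Here $F(-\zeta^{\pm1})$ are units. The quotient can be written as
$(1 + 3\varepsilon)^{3^l}$, where $\varepsilon \equiv R(\zeta) \bmod 3$ and $R$
is the reduction of $\rho(T) - \rho(1/T)$. The roots of unity of $3$-power
order in~$k_\lambda$ are the powers of~$\zeta$, and $l \le 2$. Hence
\begin{equation} \label{EqCube}
  1 + 3\varepsilon \in \langle\zeta\rangle\,k_\lambda^{\times 3} \,.
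\end{equation}

The function $R$ has at most a pole of order~$d$ at $T = -1$ and no other
pole, and $R(1) = 0$. We check that $R \neq 0$. Since
$F^*(T) = T^d F(1/T)/F(0)$, the product of $F^*/F$ at $T$ and at~$1/T$ is
constant. Therefore $\rho(T) + \rho(1/T)$ is constant mod~$3$. If $R$ were
zero, then $\rho$ would be constant mod~$3$. This is impossible, because $H$
is non-zero mod~$3$ and $\deg H < d$. So $R$ satisfies the assumptions of
Lemma~\ref{LemCube}, which contradicts~\eqref{EqCube}.

We conclude that $F^* = F$ for both values of~$c$, against Lemma~\ref{LemSym}.
So there is no progression with $d \le N/27$, and Theorem~\ref{Thm3} is proved.

\medskip

Our arguments do not decide whether $m(N) = N$ for these exponents. They also
leave open the primes that are not admissible, for which we have no substitute
for Lemma~\ref{LemSat}.


\end{document}
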